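\documentclass[12pt,a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,linktocpage]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\I}{\mathcal{I}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dH}{\,\mathrm{d}\mathcal{H}^{d}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{On the isoperimetric problem and its stability in Lobachevsky space
with a left-invariant Finsler structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents
\newpage

\section{Introduction}

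This paper develops a result of Myrikova \cite{Myrikova}, who solved the
isoperimetric problem on the group of maps $t\mapsto yt+x$, $y>0$, with an
arbitrary left-invariant Finsler length and the left-invariant area. She showed
that the optimal simple Lipschitz contours are the boundaries of Euclidean
homothets of one convex body, the polar of the unit ball turned through a right
angle. Her proof uses the Pontryagin maximum principle, and so depends on the
boundary being a curve.

We treat the same problem on the $n$-dimensional Lobachevsky space, regarded as
the group of positive homotheties and translations of $\R^{n-1}$. The dimension
$n\ge2$ is arbitrary, the perimeter is given by an arbitrary convex body $W$,
and all sets of finite perimeter compete. We prove that the isoperimetric sets
are exactly the positive homothets of $W$ lying in the upper half-space
(Theorem~\ref{thm-sets}). We then prove the quantitative inequality
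\[
P_W(E)-\I_W(v)\ \ge\ c(n)\,|\I_W''(v)|\,\inf_K\mu(E\sd K)^2 .
\]
Here $v=\mu(E)$ is the volume of $E$, the function $\I_W$ is the isoperimetric
profile, and $K$ runs over the isoperimetric sets of volume $v$. The constant
$c(n)$ depends neither on $W$ nor on $v$. For \emph{every} $W$ and \emph{every}
$v$ the coefficient is optimal up to a factor depending only on $n$
(Theorem~\ref{thm-ineq}).

The closest earlier results are the following. For the Riemannian metric the
isoperimetric property of balls is due to Schmidt, see \cite{BZ}. A quadratic
stability estimate in that case was proved by B\"ogelein, Duzaar and Scheven
\cite{BDS}, with a constant depending on an upper bound for the volume. For the
distance $\mu(E\sd K)$ we determine this dependence
(Corollary~\ref{cor-ball}). In flat space the optimal sets are given by Wulff's
theorem (in the plane see Busemann \cite{Busemann}), and stability with a
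constant independent of the body is a theorem of Figalli, Maggi and Pratelli
\cite{FMP}. We use their theorem in dimension $n-1$. Kolesnikov
\cite[Example~2.2]{Kolesnikov} applied Euclidean mass transport in the
half-space model, with Lebesgue measure as the target, and obtained a non-sharp
isoperimetric inequality.

Several of our tools are classical. Matching horizontal sections by volume is
the first step of Knothe's map, used in Gromov's proof of the isoperimetric
inequality \cite{MS}; we use the hyperbolic volume on both sides. Cutting two
sets by parallel hyperplanes into parts of matching volumes is the device of
Hadwiger and Ohmann \cite{HO}. The use of strict concavity of the profile to
exclude thin necks is taken from \cite{FMP}.

\section{Geometric statement of the problem}

Let $n\ge2$ and $d=n-1$. Let $G=\{z=(x,y):x\in\R^d,\ y>0\}$, with the product
$(a,b)(x,y)=(a+bx,by)$ and the unit $e=(0,1)$. We call $y$ the height of $z$.
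The left-invariant volume is $\mathrm{d}\mu=y^{-n}\dd z$. Lebesgue measure is
denoted by $|\cdot|$, and $B_r\subset\R^d$ is the Euclidean ball of radius $r$
about $0$. For $E\subset G$ put
\[
E_y=\{x:(x,y)\in E\},\qquad u_E(y)=y^{-d}|E_y|,\qquad\text{so that}\quad
\mu(E)=\int_0^\infty u_E(y)\frac{\dd y}{y}.
\]
The letters $c,C$ denote positive constants that depend only on $n$ and may
change from line to line. We write $A\asymp B$ for $cA\le B\le CA$.

A set $E\subset G$ of locally finite perimeter in $G$ is \emph{admissible} if
$0<\mu(E)<\infty$ and $\int_{\partial^*E}y^{-d}\dH<\infty$. Here $\partial^*E$
is the reduced boundary in $G$, and $\nu=(\nu_x,\nu_y)$ will be its Euclidean
outer unit normal. A convex body is a compact convex set with nonempty interior.
For a convex body $W\subset\R^n$ with support function $h_W$, define the
left-invariant perimeter
\[
P_W(E)=\int_{\partial^*E}h_W(\nu)\,y^{-d}\dH .
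\]
Given $v>0$, we consider the problem
\begin{equation}\label{GP}\tag{GP}
P_W(E)\to\min,\qquad E\text{ admissible},\quad \mu(E)=v .
\end{equation}
We assume no smoothness or symmetry of $W$, and we do not require $0\in W$.

If $n=2$ and the Finsler unit ball at $e$ is $\Omega$, take for $W$ the polar
$\Omega^\circ$ turned through $\mp\pi/2$. Then $P_W$ is the length of the
positively, respectively negatively, oriented boundary. So \eqref{GP} contains
both problems of \cite{Myrikova}. If $n\ge3$, the Busemann and the
Holmes--Thompson areas of a reversible left-invariant Finsler metric have the
form $P_W$, where $W$ is a multiple of the corresponding isoperimetrix
\cite{Thompson}. The corresponding volumes are multiples of $\mu$.

Besides the basic theory of sets of finite perimeter \cite{AFP,Maggi} and John's
ellipsoid theorem, we use two known results. For a compact convex set
$Q\subset\R^d$ write
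$\Per_Q(F)=\int_{\partial^*F}h_Q(\nu)\dd\mathcal H^{d-1}$.

\emph{The slicing theorem} (Vol'pert; see \cite[Chapter~18]{Maggi},
\cite[Section~3.11]{AFP}). For a.e.\ $y$ the set $E_y$ has finite perimeter. Up
to an $\mathcal H^{d-1}$-null set its reduced boundary is $(\partial^*E)_y$,
with normal $\nu_x/|\nu_x|$. For Borel $f\ge0$,
\[
\int_{\partial^*E}f\,|\nu_x|\dH
=\int_0^\infty\int_{\partial^*E_y}f\dd\mathcal H^{d-1}\dd y .
\]

\emph{The quantitative Wulff inequality} \cite[Theorem~1.1]{FMP}. Let
$Q\subset\R^d$ be a convex body and let $F\subset\R^d$ have finite perimeter,
with $0<|F|<\infty$. Define $\eta$ and $r>0$ by
$\Per_Q(F)=d\,|Q|^{1/d}|F|^{1-1/d}(1+\eta)$ and $|rQ|=|F|$. Then
\begin{equation}\label{FMP}
\eta\ge0,\qquad |F\sd(a+rQ)|\le C|F|\sqrt\eta\quad\text{for some }a\in\R^d .
\end{equation}
For $d=1$ this is immediate, since $F$ then consists of $1+\eta$ intervals.

\section{Passage to a problem about pairs of sets}

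\begin{proposition}\label{prop-GG}
Let $E$ be admissible and $\xi=(\xi_x,\xi_y)\in\R^n$. Let $\tau$ be bounded,
nondecreasing and locally absolutely continuous on $(0,\infty)$. Then
\begin{equation}\label{GG}
\int_{\partial^*E}\tau(y)\,(\xi\cdot\nu)\,y^{-d}\dH
=\xi_y\Big(\int_0^\infty u_E\,\tau'\dd y-d\int_E\tau(y)\dd\mu\Big).
\end{equation}
In particular,
\begin{equation}\label{shift}
P_{W+\xi}(E)=P_W(E)-d\,\xi_y\,\mu(E).
\end{equation}
\end{proposition}

\begin{proof}
In each strip $0<y'<y<y''$ the set $E$ has finite Euclidean volume and
perimeter. Hence
$\int_{\partial^*E}\phi(y)\,\xi\cdot\nu\dH=\xi_y\int|E_y|\phi'\dd y$ for
$\phi\in C^1_c(0,\infty)$. It follows that $|E_y|$ is locally of bounded
variation, hence locally essentially bounded. So the identity extends to
absolutely continuous $\phi$ with compact support. Take
$\phi=\chi_R\tau y^{-d}$, with cut-off functions $\chi_R\uparrow1$ satisfying
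$y|\chi_R'|\le1/R$, and let $R\to\infty$. The term containing $\tau'$ converges
monotonically, and the others converge by dominated convergence. The choice
$\tau=1$ gives \eqref{shift}.
\end{proof}

Let $K\subset G$ be a convex body. Since $h_K(\nu)=z\cdot\nu$ on $\partial K$
and $\dv(y^{-d}z)=y^{-d}$,
\begin{equation}\label{PKK}
P_K(K)=\int_Ky^{-d}\dd z=\int_Ky\dd\mu .
\end{equation}
We also put $N(K)=\int_Ky^{-1}\dd\mu$.

Let $\lambda_0=-\min_Wy$ and $W_\lambda=W+\lambda e$ for $\lambda>\lambda_0$.
The positive homothets of $W$ contained in $G$ are exactly the sets
$gW_\lambda$, $g\in G$. By \eqref{shift} and \eqref{PKK}, their volume and
perimeter are
\begin{equation}\label{VS}
V(\lambda)=\int_W\frac{\dd z}{(\lambda+y)^{n}},\qquad
S(\lambda)=d\,\lambda V(\lambda)+\int_W\frac{\dd z}{(\lambda+y)^{d}} .
\end{equation}

\begin{proposition}\label{prop-profile}
The function $V$ decreases strictly from $+\infty$ to $0$. The function
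$\I_W=S\circ V^{-1}$ is smooth, $\I_W(0+)=0$, and for $v=V(\lambda)$
\begin{equation}\label{I2}
\I_W'(v)=d\,\lambda,\qquad \I_W''(v)=-\frac{d}{n\,N(W_\lambda)} .
\end{equation}
\end{proposition}

\begin{proof}
The body $W$ contains a truncated cone with vertex at a lowest point of $W$, and
$(\lambda_0+y)^{-n}$ is not integrable on it. So $V(\lambda_0+)=\infty$. Both
$V$ and $S$ tend to $0$ as $\lambda\to\infty$. Differentiating \eqref{VS} gives
$V'=-nN(W_\lambda)$ and $S'=d\,\lambda V'$.
\end{proof}

A \emph{pair} $(E,K)$ consists of an admissible set $E$ and a convex body
$K\subset G$ with $\mu(E)=\mu(K)$. Its \emph{deficit} and \emph{asymmetry} are
\[
\delta(E,K)=P_K(E)-P_K(K),\qquad \alpha(E,K)=\inf_{g\in G}\mu(E\sd gK).
\]
If $\mu(E)=v=V(\lambda)$, then \eqref{shift} gives
\begin{equation}\label{reduction}
P_W(E)-\I_W(v)=\delta(E,W_\lambda).
\end{equation}
Our task is therefore to show that $\delta\ge0$ and $\alpha^2\le C\delta N(K)$
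for all pairs.

This problem has two kinds of symmetry. First, $E$ may be replaced by $gE$.
Second, we may apply to both $E$ and $K$ a map
\begin{equation}\label{Theta}
\Theta(x,y)=(Ax+y\zeta+a,\ by),\qquad A\in GL_d(\R),\quad \zeta,a\in\R^d,\quad b>0 .
\end{equation}
Put $\beta=|\det A|\,b^{-d}$. By change of variables and \eqref{shift}, the map
$\Theta$ multiplies $\mu$, $\delta$ and $N$ by $\beta$, $\beta b$ and $\beta/b$
respectively. It conjugates each left translation to a left translation with the
same dilation factor, so it multiplies $\alpha$ by $\beta$.

\section{Comparison of horizontal sections}\label{sec-slices}

Let $(E,K)$ be a pair and let $[s_-,s_+]$ be the range of heights of $K$. Define
$\tau:(0,\infty)\to[s_-,s_+]$ by
\[
\mu(K\cap\{y<\tau(t)\})=\mu(E\cap\{y<t\}).
\]
Put $\rho(y)=u_E(y)/u_K(\tau(y))$ where $s_-<\tau(y)<s_+$. Elsewhere $u_E=0$
a.e., and we put $\rho=0$. The inverse of $t\mapsto\mu(K\cap\{y<t\})$ is
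continuous and increasing on $[0,\mu(K)]$ and is $C^1$ in the interior. So it is
absolutely continuous. Its composition $\tau$ with a monotone absolutely
continuous function is then locally absolutely continuous, and a.e.
\begin{equation}\label{tau}
(\ln\tau)'=\frac{\rho}{y},\qquad |E_y|=\rho\,\Big(\frac y\tau\Big)^d|K_{\tau}| .
\end{equation}
Where $\rho(y)>0$, let $\eta(y)\ge0$ be the number in \eqref{FMP} for $F=E_y$
and $Q=K_{\tau(y)}$. Finally, put
\[
\psi(\rho)=\rho\,\big(\rho+d\rho^{-1/d}-n\big).
\]
The expression in brackets has positive second derivative and a double zero at
$\rho=1$. Hence $\psi(\rho)/(\rho-1)^2$ extends to a positive continuous
function on $(0,\infty)$, with limit $1$ at infinity. In particular, it is
bounded below by a positive constant on each ray $[\rho_0,\infty)$, $\rho_0>0$.

\begin{proposition}\label{prop-slices}
For every pair,
\begin{equation}\label{slices}
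\delta(E,K)\ \ge\ \int_{\{\rho>0\}}\frac{\tau\,u_K(\tau)}{y}
\Big(\psi(\rho)+d\rho^{1-1/d}\eta\Big)\dd y\ \ge\ 0 .
\end{equation}
Consequently $P_W(E)\ge\I_W(\mu(E))$ for every convex body $W$ and every
admissible $E$.
\end{proposition}

\begin{proof}
Since $K_{\tau(y)}\times\{\tau(y)\}\subset K$, we have
$h_K(\nu)\ge h_{K_{\tau(y)}}(\nu_x)+\tau(y)\nu_y$. Integrate this over
$\partial^*E$ with the weight $y^{-d}$. By the slicing theorem and \eqref{tau},
the first term gives
\[
\int_0^\infty y^{-d}\Per_{K_{\tau(y)}}(E_y)\dd y
=\int_{\{\rho>0\}}\frac{\tau u_E}{y}\,d\rho^{-1/d}(1+\eta)\dd y .
\]
By \eqref{GG} and \eqref{tau}, the second term gives
$\int(\tau u_E/y)(\rho-d)\dd y$. The map $\tau$ carries the distribution of the
height under $\mu|_E$ to its distribution under $\mu|_K$. So \eqref{PKK} reads
$P_K(K)=\int(\tau u_E/y)\dd y$. Subtracting and using $u_E=\rho\,u_K(\tau)$, we
obtain \eqref{slices}. The last assertion follows from \eqref{reduction}.
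\end{proof}

\section{Further study of the deficit}

We divide $K$ into horizontal layers, each of which has a controlled shape after
a map \eqref{Theta}. If the deficit is small on the scale of a layer, the
matching layer of $E$ turns out to be close to a left translate of it. We then
compare the translations obtained for different layers. Throughout this section
$(E,K)$ is a pair and $\delta=\delta(E,K)$.

\subsection{Cuts by hyperplanes}

\begin{proposition}\label{prop-cut}
Fix a unit vector $\xi$. For $t\in\R$ let $\Pi_t=\{z\in G:z\cdot\xi=t\}$ and
$E^\pm=E\cap\{\pm(z\cdot\xi-t)>0\}$.
\begin{enumerate}
\item Suppose $\mu(E^\pm)>0$. Choose $t'$ so that the bodies
$K^\pm=K\cap\{\pm(z\cdot\xi-t')\ge0\}$ have volumes $\mu(E^\pm)$. Then
$(E^\pm,K^\pm)$ are pairs, and $\delta(E^\pm,K^\pm)\le\delta$.
\item Let $0<\theta\le2^{-n-1}$. For a.e.\ $t$ such that both
$\mu(E^\pm)\ge\theta s_+^{-n}|K|$,
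\begin{equation}\label{neck}
\big(h_K(\xi)+h_K(-\xi)\big)\int_{E\cap\Pi_t}y^{-d}\dH\ \ge\
\tfrac12\,\theta^2s_+^{-d}|K|-\delta .
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Let $f^\pm$ be the traces of $\mathbf 1_E$ on the two sides of $\Pi_t$. Up to
null sets, $\partial^*E^\pm$ consists of the part of $\partial^*E$ in the
corresponding open half-space and of the set $\{f^\pm=1\}\subset\Pi_t$, where
the normal is $\mp\xi$. Also $\partial^*E\cap\Pi_t=\{f^+\ne f^-\}$, with normal
$(f^--f^+)\xi$. Apply the Gauss--Green formula on $E^\pm$ to the field
$\chi y^{-d}\xi$, where $\chi\in C^1_c(G)$, $y|\nabla\chi|\le1$ and
$\chi\uparrow1$. This gives
$\int_{\Pi_t}f^\pm y^{-d}\dH\le\int_{\partial^*E}y^{-d}\dH+n\mu(E)$. So the sets
$E^\pm$ are admissible.

1. Outside $\Pi_t$ we use $h_{K^\pm}\le h_K$. On $\Pi_t$ we have
\[
f^-h_{K^-}(\xi)+f^+h_{K^+}(-\xi)=t'(f^--f^+)\le h_K\big((f^--f^+)\xi\big).
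\]
Thus $P_{K^-}(E^-)+P_{K^+}(E^+)\le P_K(E)$. Since \eqref{PKK} is additive, the
sum of the two deficits is at most $\delta$. Both are nonnegative by
Proposition~\ref{prop-slices}.

2. For a.e.\ $t$ we have $f^+=f^-=\mathbf 1_E$ on $\Pi_t$. The left side of
\eqref{neck} then equals $P_K(E^-)+P_K(E^+)-P_K(E)$. Put $v^\pm=\mu(E^\pm)$. By
Propositions \ref{prop-slices} and \ref{prop-profile} with $W=K$, this quantity
is at least
\[
\I_K(v^-)+\I_K(v^+)-\I_K(v^-+v^+)-\delta
=\int_0^{v^-}\!\!\int_0^{v^+}|\I_K''(m+m')|\dd m\dd m'-\delta .
\]
We have $\mu(K+s_+e)\ge(2s_+)^{-n}|K|$. So all volumes up to $(2s_+)^{-n}|K|$
correspond to $\lambda\ge s_+$, and there \eqref{I2} gives
$|\I_K''|\ge s_+^{n+1}/(2|K|)$. It remains to restrict the double integral to
$m,m'\le\theta s_+^{-n}|K|$.
\end{proof}

\subsection{Layers of a convex body}

Put $\ell=s_+-s_-$ and, for $j\in\Z$,
\[
s_j=s_-+\ell\,\frac{2^j}{1+2^j},\qquad \ell_j=s_{j+1}-s_j\asymp2^{-|j|}\ell .
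\]
Then $\ell_j\le\min(s_j-s_-,\,s_+-s_j)$, and in particular $s_{j+1}\le2s_j$.
Choose $y_j$ with $\tau(y_j)=s_j$. For $i<j$ put
\[
K[i,j]=K\cap\{s_i\le y\le s_j\},\qquad E[i,j]=E\cap\{y_i<y<y_j\}.
\]
For $K$ we also allow infinite indices, with $s_{\pm\infty}=s_\pm$. By
Proposition~\ref{prop-cut}, each $(E[i,j],K[i,j])$ is a pair with deficit at
most $\delta$. Let
\[
m_j=\mu(K[j,j+1]),\qquad \eps_j=\sqrt{\frac{\delta}{s_jm_j}},\qquad
j_0=\max\{j\le0:\ s_j\le2s_-\}.
\]
The numbers $\eps_j$ and $j_0$ are unchanged by the maps \eqref{Theta}.

\begin{proposition}\label{prop-layers}
\leavevmode
\begin{enumerate}
\item For each $j$, a map \eqref{Theta} brings the pair into a position, called
\emph{normal at $j$}, in which $\ell_j=1$, $s:=s_j\ge1$, and
\begin{equation}\label{normal}
B_{1/64}\subset K_\sigma\quad(s_{j-3}\le\sigma\le s_{j+3}),\qquad
K_\sigma\subset B_{C(1+|\sigma-s|)}\quad(\text{all }\sigma).
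\end{equation}
In this position $m_i\asymp s^{-n}$ for $|i-j|\le2$,
$\delta\asymp\eps_j^2s^{-d}$, and
\begin{equation}\label{lip}
|K_\sigma\sd K_{\sigma'}|\le C|\sigma-\sigma'|\qquad
(s_{j-2}\le\sigma,\sigma'\le s_{j+2}).
\end{equation}
In particular $m_{j+1}\asymp m_j$ and $\eps_{j+1}\asymp\eps_j$.
\item If $i\le j\le j_0$ or $0\le j\le i$, then $m_i\le C2^{-|i-j|}m_j$.
\item If $j_0<0$ and $j_0\le j\le0$, then $s_j\asymp\ell_j$, and $m_i\le Cm_j$
for all $i\ge j$.
\item $N(K)\asymp m_{j_0}/s_{j_0}$ and
$\sum_j\eps_jm_j\le C\sqrt{\delta N(K)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Scale so that $\ell_j=1$, and put $\sigma_*=s_{j-3}$. By John's theorem and a
shear we may assume that $B_1\subset K_{\sigma_*}\subset B_d$ and
$(0,s_+)\in K$. The first inclusion in \eqref{normal} follows by convexity,
because $(s_+-s_{j+3})/(s_+-\sigma_*)\ge2^{-6}$.

Let $(x,\sigma)\in K$. If $\sigma\le\sigma_*$, the segment from this point to
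$(0,s_+)$ meets the level $\sigma_*$ inside $B_d$. As $s_+-\sigma_*\ge1$, this
gives $|x|\le d(1+\sigma_*-\sigma)$. If $\sigma>\sigma_*$, join the point to any
$(x',s_{j-4})\in K$. We have just seen that $|x'|\le C$, and the same reasoning
gives $|x-x'|\le C(\sigma-s_{j-4})/\ell_{j-4}$. This proves \eqref{normal}, and
the estimates of $m_i$ and $\delta$ follow.

Joining $K_{\sigma'}$ to one of the points $(0,s_{j\pm3})$, we see that
$K_\sigma\supset(1-t)K_{\sigma'}$ for some $t\in[0,1]$ with
$t\le C|\sigma-\sigma'|$. This gives \eqref{lip}.

2. Use the normal position at $j$. In both cases $K[i,i+1]$ lies in
$\{|x|\le C,\ y\ge s/2\}$ and has thickness $\ell_i\le C2^{-|i-j|}$.

3. Here $s_{j+1}>2s_-$, so $s_j\asymp s_{j+1}-s_-\asymp\ell_j$. In the normal
position at $j$ we thus have $s\asymp1$, $m_j\asymp1$ and
$K[j,\infty]\subset\{|x|\le Cy\}$. Hence $m_i\le C\ln(s_{i+1}/s_i)\le C$.

4. We have $s_j\asymp s_{j_0}$ for $j\le j_0$, $s_j\asymp2^{j-j_0}s_{j_0}$ for
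$j_0\le j\le0$, and $s_j\asymp s_0$ for $j\ge0$. With items 2 and 3 this gives
$m_j/s_j\le C2^{-|j-j_0|}m_{j_0}/s_{j_0}$ for all $j$. Now use
$N(K)\asymp\sum_jm_j/s_j$ and $\eps_jm_j=\sqrt{\delta m_j/s_j}$.
\end{proof}

\subsection{Layers with small deficit}

Call an index $j$ \emph{good} if $\eps_j\le\eps_*$, and \emph{bad} otherwise.
Here $\eps_*=\eps_*(n)\in(0,1)$ is chosen small enough for the next three
proofs. The constants in these proofs do not depend on $\eps_*$. Put
$b_j=y_j/s_j$.

\begin{proposition}\label{prop-local}
Let $j$ be good. Then $|\ln(b_{j\pm1}/b_j)|\le C\eps_j\ell_j/s_j$, and there is
$g_j=(a_j,b_j)\in G$ such that
\begin{equation}\label{local}
\mu\big(E[i,i+1]\sd g_jK[i,i+1]\big)\le C\eps_jm_j\qquad(i=j-1,\ j).
\end{equation}
\end{proposition}

\begin{proof}
Use the normal position at $j$. Write $\eps=\eps_j$, $Y=(y_{j-1},y_{j+1})$ and,
for $k=1,\dots,d$,
\[
F^k=E[j-1,j+1]\cap\{x_k>0\},\qquad L^k=K[j-1,j+1]\cap\{x_k\ge0\}.
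\]
Dilate $E$ so that $y_j=s$. Then translate it horizontally, one coordinate at a
time, so that $\mu(F^k)=\mu(L^k)$ for all $k$. We prove \eqref{local} with
$g_j=e$ for the set so obtained.

\textbf{Step 1: heights.} Apply \eqref{neck} to the pair
$(E[j-2,j+2],K[j-2,j+2])$ and to horizontal hyperplanes at heights $y\in Y$. The
convex body has thickness $\asymp1$, Euclidean volume $\asymp1$ and greatest
height $\asymp s$. Both parts have $\mu$-volume at least
$\min(m_{j-2},m_{j+1})\ge cs^{-n}$. Therefore $u_E(y)\ge(c-C\eps^2)s^{-d}$. For
small $\eps_*$ this means that $\rho\ge c$ a.e.\ on $Y$. By \eqref{tau},
\[
c\int_Y\frac{\dd y}{y}\le\int_Y\rho\,\frac{\dd y}{y}
=\ln\frac{s_{j+1}}{s_{j-1}}\le\frac Cs .
\]
Since $s\in Y$ and $s\ge1$, we get $|Y|\le C$ and $y\asymp s$ on $Y$. The weight
in \eqref{slices} is therefore $\asymp s^{-d}$ on $Y$. Hence
$\int_Y((\rho-1)^2+\eta)\dd y\le C\eps^2$, and so
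\begin{equation}\label{rho}
\int_Y\big(|\rho-1|+\sqrt\eta\,\big)\dd y\le C\eps .
\end{equation}
We have $(\ln(\tau/y))'=(\rho-1)/y$ and $\tau(s)=s$. Thus on the closure of $Y$
\begin{equation}\label{heights}
|\ln(\tau(y)/y)|\le C\eps/s,\qquad |\tau(y)-y|\le C\eps .
\end{equation}
At the endpoints of $Y$ this is the assertion about $b_{j\pm1}$.

\textbf{Step 2: shapes of the sections.} By \eqref{tau} and \eqref{heights},
$\big||E_y|-|K_\tau|\big|\le C(|\rho-1|+\eps)$. Since $0\in K_\tau$, the left
side equals $|rK_\tau\sd K_\tau|$ when $|rK_\tau|=|E_y|$. So for a.e.\ $y\in Y$
there is $a(y)\in\R^d$ with
\begin{equation}\label{shape}
|E_y\sd(a(y)+K_{\tau(y)})|\le C\big(\sqrt\eta+|\rho-1|+\eps\big).
\end{equation}
Indeed, for $\rho\le2$ this follows from \eqref{FMP}. For $\rho>2$ it holds with
any $a(y)$, because then $|E_y|+|K_\tau|\le C(\rho-1)$.

\textbf{Step 3: half-sections.} By Proposition~\ref{prop-cut}, $(F^k,L^k)$ is a
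pair with deficit at most $\delta$. Let $\tau_k,\rho_k$ be its functions from
Section~\ref{sec-slices}. All sections of $L^k$ have measure $\asymp1$ by
\eqref{normal}. Hence \eqref{slices} gives
$\int_Y(\rho_k-1)_+^2\dd y\le C\eps^2$, and so
$\int_Y(\rho_k-1)_+\dd y\le C\eps$.

The functions $\tau_k$ and $\tau$ agree at both endpoints of $Y$. So
$\int_Y(\rho_k-1)\dd y/y=\int_Y(\rho-1)\dd y/y$ by \eqref{tau}. Together with
\eqref{rho} and $y\asymp s$, this bounds the negative part of $\rho_k-1$ as well:
\begin{equation}\label{rhok}
\int_Y|\rho_k-1|\dd y\le C\eps .
\end{equation}
Integrating $(\ln(\tau_k/\tau))'=(\rho_k-\rho)/y$, we get
$|\tau_k-\tau|\le C\eps$ on $Y$. Now use
$|F^k_y|=\rho_k(y/\tau_k)^d|L^k_{\tau_k}|$, \eqref{heights} and \eqref{lip}.
For a.e.\ $y\in Y$ they give
\begin{equation}\label{halves}
\Big||E_y\cap\{x_k>0\}|-|K_{\tau(y)}\cap\{x_k>0\}|\Big|\le C\big(|\rho_k-1|+\eps\big).
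\end{equation}

\textbf{Step 4: positions of the sections.} Put
$\omega=\sqrt\eta+|\rho-1|+\sum_k|\rho_k-1|+\eps$. By \eqref{rho} and
\eqref{rhok}, $\int_Y\omega\dd y\le C\eps$. Fix $y$, and write $Q=K_{\tau(y)}$
and $a=a(y)$. Translation of $Q$ by $a$ changes $|Q\cap\{x_k>0\}|$ by at least
$c\min(|a_k|,1)$, since $Q\supset B_{1/64}$. So \eqref{shape} and \eqref{halves}
give $\min(|a|,1)\le C\omega(y)$. On the other hand,
$|(a+Q)\sd Q|\le C\min(|a|,1)$, since $Q$ is convex and $Q\subset B_C$. Hence
$|E_y\sd K_{\tau(y)}|\le C\omega(y)$ for a.e.\ $y\in Y$.

Consider the set $\{(x,y):y_i<y<y_{i+1},\ x\in K_{\tau(y)}\}$. By the last
estimate, it differs from $E[i,i+1]$ by Lebesgue measure at most $C\eps$. By
\eqref{lip} and \eqref{heights}, it also differs from $K[i,i+1]$ by at most
$C\eps$. On all these sets $y^{-n}\asymp s^{-n}\asymp m_j$, and \eqref{local}
follows.
\end{proof}

\subsection{Comparison of different layers}

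For a convex body $T\subset G$ put $D_T(g)=\mu(T\sd gT)$. Left invariance gives
$\mu(gT\sd g'T)=D_T(g^{-1}g')$ and $D_T(gg')\le D_T(g)+D_T(g')$.

\begin{proposition}\label{prop-adjacent}
Let $T$ be one of the bodies $K[j-1,j]$, $K[j,j+1]$, $K[j,\infty]$ (if
$j\ge j_0$), $K[-\infty,j]$ (if $j\le j_0$). In the normal position at $j$,
\begin{equation}\label{DT}
D_T((a,b))\le Cs^{-n}\big(|a|+s|\ln b|\big)\qquad\text{for all }(a,b)\in G .
\end{equation}
If $j$ and $j'=j\pm1$ are good, then $\mu(g_jT\sd g_{j'}T)\le C\eps_jm_j$.
\end{proposition}

\begin{proof}
We first check that $\int_{\partial T}y^{-n}\dH\le Cs^{-n}$. Except when
$T=K[j,\infty]$ and $j_0\le j<0$, the body $T$ has diameter at most $C$ and lies
in $\{y\ge s/2\}$, which is enough. In the remaining case $s\asymp1$ and
$T\subset\{|x|\le Cy,\ y\ge1\}$. Surface area is monotone on convex bodies, so
$\mathcal H^d(\partial T\cap\{y\le R\})\le CR^d$. Since $n>d$, summation over
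dyadic $R$ gives the bound.

Let $\gamma_t$ be a one-parameter group of left translations, with velocity
field $X$. The set $T\sd\gamma_tT$ is contained in the set swept out by
$\partial T$. The flow preserves $\mu$ and $X$, so the area formula gives
\[
D_T(\gamma_t)\le|t|\int_{\partial T}|X\cdot\nu|\,y^{-n}\dH .
\]
For horizontal translations this yields $D_T((a,1))\le Cs^{-n}|a|$. For
dilations $X=z$, and $\int_{\partial T}(z\cdot\nu)y^{-n}\dH=0$ because
$\dv(y^{-n}z)=0$. Moreover $z\cdot\nu\ge-s$ on $\partial T$, because
$(0,s)\in T$. Hence $\int_{\partial T}|z\cdot\nu|y^{-n}\dH\le Cs^{1-n}$. As
$(a,b)=(a,1)(0,b)$, we obtain \eqref{DT}.

Now let $g_j^{-1}g_{j'}=(a,b)$, and let $T_0$ be the layer between $s_j$ and
$s_{j'}$. Proposition~\ref{prop-local}, applied at $j$ and $j'$, gives
$s|\ln b|\le C\eps_j$ and $D_{T_0}((a,b))\le C\eps_js^{-n}$. Since
$(a,1)=(a,b)(0,1/b)$, it follows from \eqref{DT} that
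$D_{T_0}((a,1))\le C\eps_js^{-n}$. Each section $Q$ of $T_0$ is convex and
contains $B_{1/64}$. Its chords that are parallel to $a$ and meet $B_{1/128}$
have length at least $c$, so $|Q\sd(a+Q)|\ge c\min(|a|,1)$. Thus
$\min(|a|,1)\le C\eps_j$. For small $\eps_*$ this means $|a|\le C\eps_j$, and
\eqref{DT} completes the proof.
\end{proof}

Between $j_0$ and $0$ the volumes $m_j$ need not decay geometrically, so a large
part of the volume may lie above a bad layer. The next statement lets us pass
over bad layers.

\begin{proposition}\label{prop-gap}
Let $j_0\le i<j\le0$, where $i$ and $j$ are good, and let $T=K[j,\infty]$. Then
\[
\mu(g_iT\sd g_jT)\le CM,\qquad M=m_i+m_{i+1}+\dots+m_j .
\]
\end{proposition}

\begin{proof}
Use the normal position at $j$ and replace $E$ by $g_j^{-1}E$. Then $g_j=e$,
$y_j=s\asymp1$, $y_{j+1}\le C$, and $g_i=(a,b)$ with $b=y_i/s_i$. By items 1
and~3 of Proposition~\ref{prop-layers}, $m_l\ge c$ for $i-1\le l\le j$. In
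particular $M\ge c(j-i+1)$.

Consider the pair $(F,L)=(E[i-1,j+1],K[i-1,j+1])$. The body $L$ lies in
$\{|x|\le C\}$. Its Euclidean volume and its greatest height are both
$\asymp1$. Also $\mu(F)\le CM$ and $\delta(F,L)\le C\eps_*^2$. Put
$c_1=\frac12\min(m_{i-1},m_i,m_j)\ge c$. For small $\eps_*$, inequality
\eqref{neck} shows that
\begin{equation}\label{thick}
\int_{F\cap\Pi}y^{-d}\dH\ge c
\end{equation}
for almost every hyperplane $\Pi$ of a given direction that leaves volume at
least $c_1$ of $F$ on each side.

This applies to the horizontal hyperplanes at heights between $y_i$ and $y_j$.
Integrating \eqref{thick} against $\mathrm{d}y/y$ gives
$0\le\ln(y_j/y_i)\le CM$. Also $0\le\ln(s_j/s_i)\le(j-i)\ln2\le CM$. Hence
$|\ln b|\le CM$.

By \eqref{local}, for small $\eps_*$, the set $F$ has volume at least $m_j/2$ in
$K[j,j+1]\subset\{|x|\le C\}$. It also has volume at least $m_i/2$ in
$g_iK[i,i+1]\subset\{|x-a|\le Cb\}$. So, if $a\ne0$, inequality \eqref{thick}
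applies to the hyperplanes $\{x\cdot a/|a|=t\}$ with $C<t<|a|-Cb$. Integration
in $t$ gives
\[
c\,(|a|-Cb-C)\le\int_Fy\dd\mu\le CM .
\]
Since $M\ge c$, it follows that $r:=1+|a|$ satisfies $\ln r\le CM$. Finally,
$(a,b)=(0,r)(a/r,1)(0,b/r)$. Applying \eqref{DT} to each factor, we get
$D_T(g_i)\le C(1+\ln r+|\ln b|)\le CM$.
\end{proof}

\begin{proposition}\label{prop-stab}
For every pair there is $g\in G$ such that
$\mu(E\sd gK)\le C\sqrt{\delta N(K)}$.
\end{proposition}

\begin{proof}
The number $\eps_*$ is now fixed. Put $\Sigma=\sum_j\eps_jm_j$. We have
$\mu(E\sd gK)=2\mu(E\setminus gK)$. By item 4 of Proposition~\ref{prop-layers},
it therefore suffices to find $g$ with $\mu(E\setminus gK)\le C\Sigma$. Note that
\begin{equation}\label{bad}
m_j\le C\eps_jm_j\quad\text{if $j$ is bad or is adjacent to a bad index.}
\end{equation}

Let $J\subset\Z$ consist of the good indices in $[j_0,0]$, the indices $j>0$ for
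which all of $0,\dots,j$ are good, and the indices $j<j_0$ for which all of
$j,\dots,j_0$ are good. Apply item 2 of Proposition~\ref{prop-layers} at the
least bad index $\ge0$ and at the greatest bad index $\le j_0$, when these
exist. With \eqref{bad} this gives
\begin{equation}\label{outside}
\sum_{j\notin J}m_j\le C\Sigma .
\end{equation}
If $J$ is empty, any $g$ will do. Otherwise let $k_0<k_1<\dots$ be the elements
of $J$ that are $\ge j_0$, so that $k_0\le0$, and put $g=g_{k_0}$. The sets
$E[j,j+1]$ cover $E$ up to a null set. In view of \eqref{outside} and
\eqref{local}, it remains to prove that
\begin{equation}\label{remains}
\mu\Big(\bigcup_{j\in J}g_jK[j,j+1]\setminus gK\Big)\le C\Sigma .
\end{equation}

Put $T_r=K[k_r,\infty]$. Take a point of $\bigcup_rg_{k_r}T_r$ outside $gK$, and
the least $r$ for which it belongs to $g_{k_r}T_r$. Then $r\ge1$, and the point
lies in $g_{k_r}T_r\setminus g_{k_{r-1}}T_r$, because $T_r\subset T_{r-1}$. We
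claim that
\[
\mu\big(g_{k_r}T_r\sd g_{k_{r-1}}T_r\big)\le C\sum_{l=k_{r-1}}^{k_r}\eps_lm_l .
\]
If $k_r=k_{r-1}+1$, this follows from Proposition~\ref{prop-adjacent}. Otherwise
$k_r\le0$ and all indices strictly between $k_{r-1}$ and $k_r$ are bad, so it
follows from Proposition~\ref{prop-gap} and \eqref{bad}. Summing over $r$, we
see that the indices $j\ge j_0$ contribute at most $C\Sigma$ to \eqref{remains}.

If $J$ contains indices $j<j_0$, then $k_0=j_0$ and these indices are
consecutive. In the same way, Proposition~\ref{prop-adjacent} bounds their
contribution by
\[
\sum_{j\in J,\ j<j_0}\mu\big(g_jK[-\infty,j]\sd g_{j+1}K[-\infty,j]\big)\le C\Sigma .
\qedhere
\]
\end{proof}

\subsection{A set with the opposite estimate}

\begin{proposition}\label{prop-sharp}
For every convex body $K\subset G$ there is a pair $(E,K)$ with $\alpha(E,K)>0$
and $\delta(E,K)\,N(K)\le C\alpha(E,K)^2$.
\end{proposition}

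\begin{proof}
Use the normal position at $j_0$. Then $N(K)\asymp s^{-n-1}$, $s-s_-\le C$, and
$K\subset\{|x|\le C_0(1+|y-s|)\}$ with $C_0=C_0(n)\ge1$. The cylinder
$U=B_{1/64}\times(s,s+1)$ lies in $K$. We remove the bottom of $K$ and make a
conical dent:
\[
f(x)=s+C_0^{-1}\big(\tfrac1{128}-|x|\big)_+,\qquad Z=K\cap\{y\ge f(x)\}.
\]
Then $0<\mu(K\setminus Z)\le\sum_{j\le j_0}m_j\le Cs^{-n}$. The set $Z$ contains
the shell $(B_{1/64}\setminus B_{1/128})\times(s,s+1)$, so $\mu(Z-te)\to\infty$
as $t\uparrow s$. Choose $t\in(0,s)$ so that $E=Z-te$ has volume $\mu(K)$. Then
$\int_Z((y-t)^{-n}-y^{-n})\dd z=\mu(K\setminus Z)$. Restricting this integral to
the shell, we find $\int_{s-t}^{s-t+1}y^{-n}\dd y\le Cs^{-n}$. The left side is
at least $c\min((s-t)^{-n},(s-t)^{-d})$. As $s\ge1$, we conclude that
$s-t\ge cs$.

By convexity of $y\mapsto y^{-d}$,
\[
\dv\big((y-t)^{-d}z\big)=(y-t)^{-d}-d\,t\,(y-t)^{-n}\le y^{-d}.
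\]
With \eqref{PKK} this gives
\[
\delta(E,K)\le\int_{\partial^*Z}\big(h_K(\nu)-z\cdot\nu\big)(y-t)^{-d}\dH .
\]
The integrand vanishes outside the graph of $f$. The part of the graph in $K$
has area at most $C$, and there $\nu$ is a positive multiple of $(\nabla f,-1)$.
For $z$ in this part and $z'=(x',y')\in K$,
\[
(z'-z)\cdot(\nabla f,-1)\le C+|y'-s|-(y'-s)\le C .
\]
So $h_K(\nu)-z\cdot\nu\le C$ there, and $\delta(E,K)\le Cs^{-d}$.

Up to a translation, the sets $U$ and $Z\cap U$ depend only on $n$, and
$Z\cap U$ is not equivalent to a convex set. The convex subsets of $U$ form a
compact family in $L^1$, by Blaschke's selection theorem. Hence
$|(Z\sd Q)\cap U|\ge c$ for every convex set $Q$. All the sets $gK$ are convex,
and $y\le2s$ on $U-te$. Therefore $\alpha(E,K)\ge cs^{-n}$, while
$\delta(E,K)N(K)\le Cs^{-2n}$.
\end{proof}

\section{On isoperimetric sets}

\begin{theorem}[On isoperimetric sets]\label{thm-sets}
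Let $n\ge2$, let $W\subset\R^n$ be a convex body, and let $v>0$. Let
$\lambda>\lambda_0$ be the unique solution of $\int_W(\lambda+y)^{-n}\dd z=v$.
Up to null sets, the solutions of \eqref{GP} are exactly the bodies
\[
RW+(a,R\lambda),\qquad a\in\R^{n-1},\quad R>0 .
\]
The minimal perimeter is $\I_W(v)=S(\lambda)$, given by \eqref{VS}. In
particular, every positive homothet of $W$ contained in $G$ is an isoperimetric
set.
\end{theorem}

\begin{proof}
These bodies are the left translates of $W_\lambda$, so they have volume $v$ and
perimeter $\I_W(v)$. They are optimal by Proposition~\ref{prop-slices}. If $E$
is any solution, then $\delta(E,W_\lambda)=0$ by \eqref{reduction}.
Proposition~\ref{prop-stab} then gives $\mu(E\sd gW_\lambda)=0$ for some
$g\in G$.
\end{proof}

For $n=2$ we recover the description of isoperimetric contours in
\cite{Myrikova}. For the positive orientation, $S$ and $V$ become the functions
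$L_+$ and $F_+$ of that paper, and the first identity in \eqref{I2} becomes its
relation $L_+'=\lambda F_+'$. Thus the agreement of the optimal shapes with
those of flat space, noticed there by comparison with \cite{Busemann}, holds in
every dimension.

\section{On isoperimetric relations}

For an admissible set $E$ let $\alpha_W(E)$ be the infimum of $\mu(E\sd K)$ over
all positive homothets $K\subset G$ of $W$ with $\mu(K)=\mu(E)$.

\begin{theorem}[On isoperimetric relations]\label{thm-ineq}
For each $n\ge2$ there are constants $c(n),C(n)>0$ such that the following holds
for every convex body $W\subset\R^n$ and every $v>0$.
\begin{enumerate}
\item Every admissible set $E$ of volume $v$ satisfies
\begin{equation}\label{main}
P_W(E)-\I_W(v)\ \ge\ c(n)\,|\I_W''(v)|\,\alpha_W(E)^2 .
\end{equation}
\item Some admissible set $E$ of volume $v$, with $\alpha_W(E)>0$, satisfies
\[
P_W(E)-\I_W(v)\ \le\ C(n)\,|\I_W''(v)|\,\alpha_W(E)^2 .
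\]
\end{enumerate}
Here $|\I_W''(v)|=\frac{n-1}{n}\big(\int_W(\lambda+y)^{-n-1}\dd z\big)^{-1}$,
where $V(\lambda)=v$.
\end{theorem}

\begin{proof}
Apply Propositions \ref{prop-stab} and \ref{prop-sharp} to $K=W_\lambda$, and
use \eqref{reduction} and \eqref{I2}.
\end{proof}

In no dimension can the exponent $2$ in \eqref{main} be lowered for all $W$. Let
$W=[-\frac12,\frac12]^n$ and $v=V(\frac32)$. Put
$E_t=[-r(t),r(t)]^d\times[1,2+t]$, where $r(t)$ is determined by $\mu(E_t)=v$.
The function $P_W(E_t)$ is smooth and has a minimum at $t=0$, so the left side
of \eqref{main} is $O(t^2)$. Every isoperimetric set of volume $v$ has a range
of heights of the form $[b,2b]$. Hence $\alpha_W(E_t)\ge ct$ for small $t>0$.

Formula \eqref{VS} also decides whether the profile has an asymptote:
\begin{equation}\label{asymptote}
\lim_{v\to\infty}\big(\I_W(v)-d\,\lambda_0v\big)
=\int_W\frac{\dd z}{(\lambda_0+y)^{d}}\in(0,+\infty].
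\end{equation}
Indeed, the expression under the limit equals
$\int_W(\lambda+y)^{-d}\dd z+d(\lambda-\lambda_0)V(\lambda)$. The first term
increases to the right side as $\lambda\downarrow\lambda_0$. The second is
positive, and it tends to $0$ by dominated convergence when the right side is
finite.

\section{Examples}

\subsection{The classical Lobachevsky space}

Let $W$ be the Euclidean unit ball. Then $P=P_W$ is the Riemannian perimeter,
and $W_\lambda$ is a geodesic ball of radius $R$, where $\lambda=\coth R$.

\begin{corollary}\label{cor-ball}
Let an admissible set $E$ have the volume of a geodesic ball $\mathcal B_R$ of
radius $R$. Then
\[
\frac{P(E)-P(\mathcal B_R)}{P(\mathcal B_R)}\ \ge\ \frac{c(n)}{\cosh^2R}\,
\inf_{g\in G}\Big(\frac{\mu(E\sd g\mathcal B_R)}{\mu(\mathcal B_R)}\Big)^2 .
\]
For every $R>0$ the best coefficient in this inequality is at most
$C(n)/\cosh^2R$.
\end{corollary}

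\begin{proof}
For $v=\mu(\mathcal B_R)$ we have
$\mathrm{d}v/\mathrm{d}R=P(\mathcal B_R)\asymp\sinh^{n-1}R$ and
$v\asymp\sinh^nR/\cosh R$. Differentiating $\I_W'(v)=d\coth R$ gives
$|\I_W''(v)|\asymp\sinh^{-n-1}R$. Now apply Theorem~\ref{thm-ineq}.
\end{proof}

\subsection{The \texorpdfstring{$p$}{p}-norms}

Let $h_W$ be the $\ell_p$-norm, $1\le p\le\infty$, so that $W$ is the unit ball
of $\ell_q$ with $1/p+1/q=1$. Then $\lambda_0=1$. For small $t>0$ the section of
$W$ at height $-1+t$ has measure of order $t^{d/q}$. So the integral in
\eqref{asymptote} converges exactly when $\int_0^1t^{-d/p}\dd t$ does. The
profile therefore has an asymptote if and only if $p>n-1$. For $n=2$ this agrees
with the computations in \cite{Myrikova}.

\subsection{A limit case: the Sobolev inequality}

Since the constant in Proposition~\ref{prop-stab} does not depend on $K$, we may
pass to unbounded bodies. Let $1<p<d$, $q=p/(p-1)$ and $p^*=dp/(d-p)$. Let
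$\|\cdot\|$ be any norm on $\R^d$, with dual norm $\|\cdot\|_*$. Put
\[
w(x)=1+\|x\|^q/q,\qquad \Phi=w^{-d/p^*},\qquad
\Phi_{a,b}(x)=b^{-d/p^*}\Phi\big((x-a)/b\big).
\]
The functions $\Phi_{a,b}$ are extremal in the Sobolev inequality for this norm
\cite{CNV}. For the Euclidean norm, stability is known in the stronger gradient
distance, with exponent $\max(2,p)$ \cite{BE,FZ}. The following estimate holds
for all norms. The substitution in its proof is the one used in \cite{BCFGG} to
derive the sharp Sobolev inequality.

\begin{corollary}
There is $c(d,p)>0$, independent of the norm, such that every
$\varphi\in C^1_c(\R^d)$ with $\int|\varphi|^{p^*}=\int\Phi^{p^*}$ satisfies
\[
\frac{\int\|\nabla\varphi\|_*^p}{\int\|\nabla\Phi\|_*^p}-1\ \ge\ c(d,p)\,
\inf_{(a,b)\in G}
\bigg(\frac{\int\big||\varphi|^{p^*}-\Phi_{a,b}^{p^*}\big|}{\int\Phi^{p^*}}\bigg)^2 .
\]
\end{corollary}

\begin{proof}
Put $f=|\varphi|^{-p^*/d}$, $E=\{y>f(x)\}$ and $K=\{y\ge w(x)\}$. Then
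$\mu(E)=\mu(K)<\infty$, and for $g=(a,b)$
\[
\mu(E\sd gK)=\frac1d\int\big||\varphi|^{p^*}-\Phi_{a,b}^{p^*}\big| .
\]
For $H>1$ choose $H'$ so that $E^H=E\cap\{y<H'\}$ and $K^H=K\cap\{y\le H\}$ form
a pair. Then $H'\to\infty$ as $H\to\infty$, and
$N(K^H)\le\frac1n\int w^{-n}$. We have
$h_{K^H}(\xi,-1)\le\frac1p\|\xi\|_*^p-1$, with equality for $\xi=\nabla w(x)$
when $w(x)<H$. Hence
\begin{align*}
P_{K^H}(E^H)&\le\int_{\{f<H'\}}\big(\tfrac1p\|\nabla f\|_*^p-1\big)f^{-d}+H\,u_E(H'),\\
P_{K^H}(K^H)&\ge\int_{\{w<H\}}\big(\tfrac1p\|\nabla w\|_*^p-1\big)w^{-d}.
\end{align*}
The sections of $E$ increase with the height, so
$Hu_E(H')\le d\,H\mu(E\setminus E^H)\le d\int_{K\setminus K^H}y\dd\mu$. This
tends to $0$, because $\int w^{1-d}<\infty$ for $p<d$. Also
$\|\nabla f\|_*^pf^{-d}=(p^*/d)^p\|\nabla\varphi\|_*^p$ where $\varphi\neq0$,
and likewise for $w$ and $\Phi$. Therefore
\[
\limsup_{H\to\infty}\delta(E^H,K^H)\le\frac1p\Big(\frac{p^*}{d}\Big)^p
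\int\big(\|\nabla\varphi\|_*^p-\|\nabla\Phi\|_*^p\big).
\]
Apply Proposition~\ref{prop-stab} and let $H\to\infty$, noting that
$\mu(E^H\sd gK^H)\to\mu(E\sd gK)$ uniformly in $g$. Each of the integrals
$\int w^{-n}$, $\int\Phi^{p^*}$, $\int\|\nabla\Phi\|_*^p$ is the volume of the
unit ball of the norm times a constant depending only on $d$ and $p$. This
volume cancels, and the claim follows.
\end{proof}

\end{document}
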